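\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rank}{rank}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Degree and hardness of the bivariate TMP]{The bivariate truncated moment problem: Degree and hardness of its solutions}
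\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we determine how complicated a solution to the bivariate truncated moment problem (TMP) of degree $2k$ has to be. First we prove that the least degree of a solution by polynomial sign conditions on the moments is $2^{\Theta(k^2)}$. Hence no solution by positivity and rank conditions on matrices of polynomial size exists, not even for positive definite moment matrices. We also show that a solution of polynomial degree needs $\Omega(k^2/\log k)$ auxiliary unknowns, so the flat extension criterion is optimal up to a logarithmic factor. Second we prove that the TMP with rational data is at least as hard as exact second-order cone feasibility, and in particular PosSLP--hard, already on unions of lines.
\end{abstract}

\maketitle

\section{Introduction}

Let $\beta=(\beta_{i,j})_{i,j\in\ZZ_+,\,i+j\leq 2k}$ be a real sequence of degree $2k$. A \textbf{representing measure (rm)} for $\beta$ is a positive Borel measure $\mu$ on $\RR^2$ such that
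$$\beta_{i,j}=\int_{\RR^2}x^iy^j\,d\mu\qquad\text{whenever } i+j\leq 2k.$$
The \textbf{bivariate truncated moment problem (TMP)} is to describe the set $\cR_k$ of sequences that have a rm. For $\beta\in\cR_k$ the \textbf{moment matrix}
$$\cM(k)=(\beta_{i+i',j+j'})_{i+j\leq k,\;i'+j'\leq k}$$
is positive semidefinite (psd), but this is far from sufficient.

Since the work of Curto and Fialkow \cite{CF96}, the main goal in the area has been a \textbf{concrete solution}, that is, explicit conditions on $\beta$ such as positivity and rank conditions on associated matrices. Such conditions are known in the following situations:
\begin{enumerate}
\item The degree is at most four \cite{CF02,FN10}.
\item The support is required to lie on a line or a conic \cite{CF02,CF04,CF05,Fia15}.
\item The support is required to lie on a cubic. See \cite{Fia11} for $y=x^3$, \cite{Zal22,YZ24} for reducible cubics, \cite{BBS24} for smooth cubics and \cite{KZ25} for all cubics.
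\item The matrix $\cM(k)$ is flat \cite{CF96}, quasi-flat \cite{CEIZ26}, extremal \cite{CFM08} or recursively determinate \cite{CF13}.
\end{enumerate}

For arbitrary data only abstract solutions are available. The standard one asks for higher moments that make a larger moment matrix psd and flat, and it has $O(k^2)$ unknowns (see Remark \ref{rem-flat}). Whether the general problem has a concrete solution has remained open. The closest negative result is due to Scheiderer \cite{Sch18}: for $k\geq3$ the closure of $\cR_k$ is not a projection of a spectrahedron. This does not exclude rank conditions or other nonconvex tests. The boundary of $\cR_k$ is given by $\det\cM(k)$ for $k=2$ \cite{SSS11}, and a second component appears for $k=3$ \cite{BHORS12}, but to our knowledge the growth of its degree was unknown. The hardness results we know of let the number of variables grow, as in \cite{DG14}, or require a discrete support.

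The purpose of this paper is to answer the question in the negative, with sharp bounds. The word ``concrete'' has no formal definition in the literature, so we treat two precise readings of it.

The first reading is algebraic. An \textbf{$(s,D)$--criterion} is a Boolean combination $\Phi(\beta,u)$ of finitely many conditions $Q(\beta,u)>0$ and $Q(\beta,u)=0$, where $u\in\RR^s$ and the $Q$ are real polynomials of degree at most $D$. The number of conditions is not restricted. The criterion \textbf{solves the TMP} if $\beta\in\cR_k$ is equivalent to $\exists u\,\Phi(\beta,u)$. Suppose that a test inspects positivity and ranks of matrices of size $k^{O(1)}$, built from $\beta$ by a bounded number of products, Schur complements and pseudoinverses, and uses a bounded number of square roots or free parameters. Then it is an $(O(1),k^{O(1)})$--criterion. The solutions in \cite{CF04,Fia11,YZ24}, for instance, are of this form. We prove (Theorem \ref{thm-degree}) that
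$$\min\{D\colon\text{some $(0,D)$--criterion solves the TMP of degree }2k\}=2^{\Theta(k^2)},$$
and that every $(s,D)$--criterion solving the TMP has $(s+1)\log D=\Omega(k^2)$. These results are unconditional. The lower bound comes from line bundles of order two on plane curves. Their link with nonnegative forms having only real zeros is studied in \cite{BBS24}, and for cubics they give the determinantal conditions of \cite{KZ25}. We show that on a curve of large degree all of these conditions belong to a single irreducible component of the boundary.

The second reading is algorithmic, and it covers iterative procedures, which may have exponential degree. We prove (Theorem \ref{thm-hard}) that a polynomial time algorithm for the bivariate TMP would decide exact second-order cone feasibility, and hence the problem PosSLP of \cite{ABKM09}, in polynomial time. Our hard sequences are sums of univariate sequences on the components of a reducible curve, which interact only where the components meet. Decompositions of this kind are the technique of \cite{Zal22,YZ24}. We do not claim a matching upper bound for the computational complexity.

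\subsection{Reader's guide}
Section \ref{sec-prelim} collects the results we quote. In Section \ref{sec-boundary} we bound the degree of the algebraic boundary of the moment cone from both sides (see Theorem \ref{thm-boundary}), and in Section \ref{sec-degree} we deduce the bounds on criteria. In Section \ref{sec-reduction} we bring second-order cone systems into a normal form (see Proposition \ref{prop-normal}), which in Section \ref{sec-lines} is realized by a TMP on a union of lines. Sections \ref{sec-reduction}--\ref{sec-lines} are independent of Sections \ref{sec-boundary}--\ref{sec-degree}.

\section{Preliminaries}\label{sec-prelim}

We write $\cH_d$ for the space of real forms of degree $d$ in $x,y,z$, and $\ev_v$ for the evaluation at $v\in\CC^3$. A subscript $\CC$ denotes complexification.

\subsection{Moment cones}
Call a subspace $V\subseteq\cH_{2m}$ \textbf{admissible} if it contains a positive definite form. Let $\cK_V\subseteq V^*$ be the set of finite sums of functionals $\ev_v|_V$ with $v\in\RR^3$. This is a closed, pointed, semialgebraic convex cone with nonempty interior, and its dual cone consists of the nonnegative forms in $V$. By Carath\'eodory's theorem, each of its elements is a sum of linearly independent evaluations.

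Put $\cK_k:=\cK_{\cH_{2k}}$. We identify $\beta$ with the functional $x^iy^jz^{2k-i-j}\mapsto\beta_{i,j}$. By Richter's theorem \cite[Theorem 1.24]{Sch17}, $\cR_k$ consists of the finite sums of evaluations at real points with $z\neq0$. It is therefore a dense convex subcone of $\cK_k$, and
\begin{equation}\label{eq-sandwich}
\operatorname{int}\cK_k\subseteq\cR_k\subseteq\cK_k.
\end{equation}

\begin{lemma}\label{lem-support}
Let $p$ be a real form with $\deg p\leq k$, and let $\ell\in\cK_k$ vanish on all multiples of $p$. If $f\in\cH_{2k}$ is nonnegative on the real zeros of $p$, then $\ell(f)\geq0$.
\end{lemma}

\begin{proof}
Write $\ell=\sum_i\ev_{v_i}$. Applying $\ell$ to $p^2(x^2+y^2+z^2)^{k-\deg p}$ gives $p(v_i)=0$ for all $i$.
\end{proof}

\subsection{Algebraic boundary}
The \textbf{algebraic boundary} $\partial_a\cK_V$ is the Zariski closure in $V_\CC^*$ of the Euclidean boundary $\partial\cK_V$. It is a hypersurface \cite{Sin15}. The points of $\partial\cK_V$ are Zariski dense in each irreducible component, so each component is defined by a real polynomial.

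\subsection{Quantifier elimination and B\'ezout's inequality}

\begin{theorem}[{\cite[Theorem 14.16]{BPR06}}]\label{thm-qe}
Consider a prenex formula over $\RR$ with quantifier blocks of sizes $s_1,\ldots,s_\omega$, whose polynomials have degree at most $D\geq2$. It is equivalent to a quantifier-free formula whose polynomials have degree at most $D^{O(s_1)\cdots O(s_\omega)}$. The bound does not depend on the number of polynomials or of free variables.
\end{theorem}

\begin{theorem}[{\cite{Hei83}}]\label{thm-bezout}
A system of equations of degree at most $D$ in $n$ complex unknowns has at most $D^n$ isolated solutions. The closure of a linear image of an irreducible affine variety $W$ has degree at most $\deg W$.
\end{theorem}

\subsection{Plane curves}
A smooth complex plane curve $C$ of degree $e$ has genus $g=(e-1)(e-2)/2$, and every section of $\cO_C(d)$ is the restriction of a form. The group $\Pic(C)[2]\cong H^1(C,\ZZ/2)$ has order $2^{2g}$.

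\begin{theorem}[{\cite[Th\'eor\`eme 4]{Bea86}}]\label{thm-beauville}
For even $e\geq4$, the monodromy group of the family of all smooth plane curves of degree $e$ is the full symplectic group of $H^1(C,\ZZ)$. In particular, it acts transitively on $\Pic(C)[2]\setminus\{0\}$.
\end{theorem}

\subsection{Separation from zero}

\begin{theorem}[{\cite[Theorem 1]{JPT13}, for degree four}]\label{thm-gap}
Let $T\subseteq\RR^n$, $n\geq2$, be a nonempty compact set defined by $s$ polynomial equations and weak inequalities, and let $G$ be a polynomial. Assume that all these polynomials have degree at most $4$ and integer coefficients of absolute value at most $H$. If $\min_TG\neq0$, then
$$|\min\nolimits_TG|\geq\big(2^{4-n/2}\max\{H,2n+2s\}\,4^n\big)^{-n8^n}.$$
\end{theorem}

We only use that the right-hand side is at least $2^{-2^M}$ for an integer $M\geq1$ that is polynomially bounded in the size of the data and computable in polynomial time.

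\section{The algebraic boundary of the moment cone}\label{sec-boundary}

In this section we show that $\deg\partial_a\cK_k=2^{\Theta(k^2)}$, and that a single component has a degree of this order.

\begin{theorem}\label{thm-boundary}
The following statements hold:
\begin{enumerate}
\item\label{b-lower} Let $k\geq4$ and $e=4\lfloor k/4\rfloor$. Then $\partial_a\cK_k$ has an irreducible component of degree at least $2^{(e-1)(e-2)}-1$.
\item\label{b-upper} Let $m\geq1$ and let $V\subseteq\cH_{2m}$ be admissible of dimension $N\geq2$. Then
$$\deg\partial_a\cK_V\leq(4N+1)\,3^N\exp(108m^2)=2^{O(m^2)}.$$
\end{enumerate}
\end{theorem}

\begin{remark}
We outline the proof. For \eqref{b-lower}, the functionals living on a curve $C$ of degree $e$ form a linear space, which contains one hypersurface for every line bundle of order two (Claim 1). For suitable real curves one of these hypersurfaces bounds the moment cone (Claim 2). A boundary polynomial that detects one of them must detect all of them, by monodromy. For \eqref{b-upper} we count atomic decompositions by B\'ezout's inequality. Dividing by the number of orderings of the atoms removes a factor $\log m$ from the exponent.
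\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-boundary}.\eqref{b-lower}]
Let $U$ be the variety of smooth plane curves of degree $e$, and let $g$ be their genus. For $C\in U$ let $L_C\subseteq(\cH_{2k})_\CC^*$ be the annihilator of the multiples of the equation of $C$. Since $e\leq k$, we have $ke\geq2g$. Thus $L_C=H^0(\cO_C(2k))^*$ has dimension $2ke-g+1$.

Let $I$ be the set of triples $(C,D,\ell)$ such that:
\begin{itemize}
\item $C\in U$, and $D$ is a reduced effective divisor on $C$;
\item $\eta:=\cO_C(D)\otimes\cO_C(-k)$ has order exactly two;
\item $\ell$ is a linear combination of the evaluations at the points of $D$.
\end{itemize}
The pairs $(C,\eta)$ form a finite \'etale cover of $U$, which is connected by Theorem \ref{thm-beauville}. The bundle $\cO_C(k)\otimes\eta$ has degree $ke\geq 2g$, so it is nonspecial and base point free. Hence the pairs $(C,D)$ form a dense open subset of a projective bundle over this cover. The $ke$ evaluations are independent, because $\cO_C(2k)(-D)\cong\cO_C(k)\otimes\eta$ is nonspecial. So $I$ is a vector bundle over the variety of pairs $(C,D)$. It is a smooth irreducible variety, and the whole construction is defined over $\RR$.

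For fixed $(C,\eta)$, let $\Delta(C,\eta)\subseteq L_C$ be the Zariski closure of the set of all $\ell$ that occur in $I$.\medskip

\noindent\textbf{Claim 1.} For every $C\in U$, the $2^{2g}-1$ sets $\Delta(C,\eta)$ are pairwise distinct irreducible hypersurfaces of $L_C$.\medskip

\noindent\textit{Proof of Claim 1.}
Let $E=H^0(\cO_C(k)\otimes\eta)$, so $\dim E=ke-g+1$, and fix an isomorphism $\eta^{2}\cong\cO_C$. Each $\ell\in L_C$ defines a symmetric form $B_\ell(s,s')=\ell(ss')$ on $E$. Let $D=\operatorname{div}s$ be reduced and $\ell=\sum_{p\in D}w_p\ev_p$. Then $s\in\ker B_\ell$. Evaluation on $D$ embeds $E/\CC s$ in $\CC^D$. By the Cauchy--Binet formula, the determinant of the form induced on $E/\CC s$ is a nonzero polynomial in the $w_p$. So $\ker B_\ell=\CC s$ for general weights, and then $\ell$ determines $D$. Therefore the irreducible set $\Delta(C,\eta)$ has dimension $(\dim E-1)+ke=\dim L_C-1$.

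The polynomial $\det B_\ell$ vanishes on $\Delta(C,\eta)$. At a general point as above, its differential is a nonzero multiple of $\ell'\mapsto\ell'(s^2)$. Thus the tangent hyperplane of $\Delta(C,\eta)$ at a general point determines $\operatorname{div}(s^2)=2D$, and hence $\eta$.\hfill$\blacksquare$\medskip

\noindent\textbf{Claim 2.} There is a Zariski dense set of real triples $(C,D,\ell)\in I$ for which $\ell\in\cK_k$ and $\ell$ is a limit of real points of $L_C\setminus\cK_k$.\medskip

\noindent\textit{Proof of Claim 2.}
We first construct one triple. Put $a=e/2$, which is even, and
$$A=\prod_{i=1}^a(x-iz),\qquad G=\prod_{j=1}^a(y-jz),\qquad B=x^a+y^a+z^a.$$
Let $C_0$ be the curve $G^2=\varepsilon AB$. The common zeros of $A$ and $G$ form the real grid $\Gamma=\{(i:j:1)\colon 1\leq i,j\leq a\}$, on which $B>0$. The singular points of $AB=0$ are $(0:1:0)$ and the common zeros of $A$ and $B$, and none of them lies on $G=0$. So for $\varepsilon\neq0$ the curve $C_0$ is smooth at the base points of the pencil. By Bertini's theorem it is smooth for all but finitely many $\varepsilon$.

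Take such an $\varepsilon>0$, sufficiently small. On the line $x=0$, $z=1$, the polynomial $G^2-\varepsilon AB$ is negative at $y=j$ and positive at $y=j\pm\frac12$ for $j=1,\ldots,a$. So this line meets $C_0$ in $e$ distinct real points, and so does every nearby line $x=cz$. Choose distinct small numbers $c_1,\ldots,c_{k-a/2}$ and put
$$f_0=A\prod_l(x-c_lz)^2\in\cH_{2k}.$$
On $C_0(\RR)$ we have $\varepsilon AB=G^2$ and $B>0$, so $f_0\geq0$ there. Since $A=G^2/(\varepsilon B)$ on $C_0$ and $G$ is a local parameter at the points of $\Gamma$, we have $\operatorname{div}A=2\Gamma$. Hence $\operatorname{div}f_0=2D_0$, where $D_0$ is the sum of $\Gamma$ and the line sections. It consists of $ke$ distinct real points. The bundle $\cO(D_0)\otimes\cO(-k)\cong\cO(\Gamma)\otimes\cO(-a/2)$ is nontrivial, since no nonzero form of degree $a/2$ vanishes on an $a\times a$ grid. With $\ell_0=\sum_{p\in D_0}\ev_p$, where real representatives are used, we obtain a real point $(C_0,D_0,\ell_0)$ of $I$.

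Since $I$ is smooth and irreducible, every Euclidean neighbourhood of this point in $I(\RR)$ is Zariski dense in $I$. Let $(C,D,\ell)$ lie in a small such neighbourhood. The points of $D$ are real and the weights of $\ell$ are positive, so $\ell\in\cK_k$. There is a real form $f$ close to $f_0$ with $\operatorname{div}f=2D$. Its zeros have even order, so it does not change sign on any component of $C(\RR)$, and by continuity $f\geq0$ on $C(\RR)$. Choose a real point $p$ of $C$ with $f(p)>0$. For $t>0$ the functional $\ell-t\ev_p$ lies in $L_C$ and is negative at $f$. By Lemma \ref{lem-support} it is not in $\cK_k$.\hfill$\blacksquare$\medskip

Let $P_1,\ldots,P_n$ be real polynomials defining the components of $\partial_a\cK_k$. Choose $w\in\operatorname{int}\cK_k$ at which none of them vanishes, and expand
$$P_i(\ell+tw)=\sum_jt^jP_{i,j}(\ell).$$
Let $j_i$ be the least $j$ such that $P_{i,j}$ does not vanish identically on $\bigcup_{C\in U}L_C$. It exists, because the top coefficient is the constant $P_i(w)\neq0$. Put $Q_i=P_{i,j_i}$, so that $\deg Q_i\leq\deg P_i$.\medskip

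\noindent\textbf{Claim 3.} For the triples of Claim 2 we have $\prod_iQ_i(\ell)=0$.\medskip

\noindent\textit{Proof of Claim 3.}
Let $\ell'\in L_C\setminus\cK_k$ be real. For small $t>0$ we have $\ell+tw\in\cK_k$ and $\ell'+tw\notin\cK_k$. So there is a point $\ell_t$ on the segment $[\ell,\ell']\subseteq L_C$ with $\prod_iP_i(\ell_t+tw)=0$. Divide by $t^{\sum j_i}$ and let $t\to0$ along a sequence for which $\ell_t$ converges. It follows that $\prod_iQ_i$ has a zero on $[\ell,\ell']$. Now let $\ell'\to\ell$.\hfill$\blacksquare$\medskip

Since $I$ is irreducible, Claims 2 and 3 show that some $Q_i$ vanishes at $\ell$ for all $(C,D,\ell)\in I$. By the choice of $j_i$, there is $C\in U$ with $Q_i|_{L_C}\neq0$. This restriction vanishes on all the hypersurfaces of Claim 1. Hence $\deg P_i\geq\deg Q_i\geq2^{2g}-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-boundary}.\eqref{b-upper}]
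For $1\leq r\leq N$ let $Y_r\subseteq(\CC^3)^r\times V_\CC$ be the set of all $(v,f)=(v_1,\ldots,v_r,f)$ such that $f\neq0$, $\nabla f(v_i)=0$ for all $i$, and the functionals $\ev_{v_i}|_V$ are linearly independent. Define
$$\varphi(v)=\sum_i\ev_{v_i}|_V,\qquad\psi(v)=\sum_i\ev_{v_i}|_{\cH_{6m}},\qquad\Theta(v,f)=(\varphi(v),\psi(v),f).$$
Let $W_r$ be the Zariski closure of $\Theta(Y_r)$.

A nonzero point of $\partial\cK_V$ is a sum of independent real evaluations, and it annihilates some nonzero nonnegative $f\in V$. So it equals $\varphi(v)$ for some $r$ and some $(v,f)\in Y_r$. On the other hand, for $(v,f)\in Y_r$ the image of $d\varphi_v$ annihilates $f$. Thus $\varphi(v)$ is a critical value of $\varphi$, and these values are not Zariski dense. It follows that each component of $\partial_a\cK_V$ is the closure of the projection, to the first factor, of a component of some $W_r$. By Theorem \ref{thm-bezout} it suffices to bound the sum of the degrees of all components of all $W_r$.\medskip

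\noindent\textbf{Claim 4.} If $(v,f)\in Y_r$, then $d\psi_v$ is injective.\medskip

\noindent\textit{Proof of Claim 4.}
Suppose that $\sum_j\nabla F(v_j)\cdot\xi_j=0$ for all forms $F$ of degree $6m$. Fix $i$, choose $h\in V_\CC$ with $h(v_j)=\delta_{ij}$, and take $F=h^2h'$ with $\deg h'=2m$. Then $\nabla F(v_j)=0$ for $j\neq i$. The forms $h'$ vanishing at $v_i$ give as $\nabla F(v_i)$ every covector that annihilates $v_i$. The choice $h'=h$ gives $\nabla F(v_i)\cdot v_i=6m\neq0$. So $\xi_i=0$.\hfill$\blacksquare$\medskip

Fix $r$ and $d$ with $0\leq d\leq4N$, and let $\delta_{r,d}$ be the sum of the degrees of the $d$--dimensional components of $W_r$. No larger dimension occurs, as $\dim Y_r\leq 3r+N$. A general affine subspace $\Lambda$ of codimension $d$ meets these components in $\delta_{r,d}$ points. These points lie in $\Theta(Y_r)$ and are isolated in $W_r\cap\Lambda$. By Claim 4, their preimages in $Y_r$ are isolated solutions of the system
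\begin{equation}\label{eq-system}
\nabla f(v_i)=0\quad(i=1,\ldots,r),\qquad\Theta(v,f)\in\Lambda.
\end{equation}
Permuting the $v_i$ and multiplying them by $2m$--th roots of unity defines a free action on $Y_r$ that preserves $\Theta$. So \eqref{eq-system} has at least $(2m)^rr!\,\delta_{r,d}$ isolated solutions.

Replace the coordinates of $f$ by $c_1+u_1^{2m},\ldots,c_N+u_N^{2m}$, with general constants $c_j$ and new unknowns $u_j$. Each isolated solution gives $(2m)^N$ isolated solutions of the new system, which has $3r+N$ unknowns and degree at most $6m$. By Theorem \ref{thm-bezout},
$$\delta_{r,d}\leq\frac{(6m)^{3r+N}}{(2m)^{r+N}\,r!}=3^N\frac{(108m^2)^r}{r!}.$$
Summing over $r$ and $d$ gives the stated bound. It is $2^{O(m^2)}$ because $N\leq6m^2$.
\end{proof}

\section{The degree of a solution to the TMP}\label{sec-degree}

Our main result is the following.

\begin{theorem}\label{thm-degree}
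There are absolute constants $c_1,c_2>0$ such that for every $k\geq4$, with $e=4\lfloor k/4\rfloor$, the following statements hold:
\begin{enumerate}
\item\label{d-upper} The TMP of degree $2k$ is solved by a $(0,D)$--criterion with $D\leq2^{c_2k^2}$.
\item\label{d-lower} If a $(0,D)$--criterion solves it, then $D\geq2^{(e-1)(e-2)}-1$.
\item\label{d-param} If an $(s,D)$--criterion with $D\geq2$ solves it, then $(s+1)\log D\geq c_1k^2$.
\end{enumerate}
Moreover, \eqref{d-lower} and \eqref{d-param} remain true if the criterion is required to be correct only when $\cM(k)$ is positive definite.
\end{theorem}

\begin{remark}
The lower bounds follow quickly from Theorem \ref{thm-boundary}. For \eqref{d-upper}, eliminating the atoms by Theorem \ref{thm-qe} would only give $2^{O(k^2\log k)}$. Instead we read off separating forms from the gradient of the boundary polynomial, which takes a bounded number of quantified variables. One more variable deals with the fact that $\cR_k$ is not closed.
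\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-degree}]
We first prove \eqref{d-lower} in its stronger form. Let $Z$ be the component given by Theorem \ref{thm-boundary}.\eqref{b-lower}. Since $4\leq e\leq k\leq e+3$, its degree exceeds $\deg\det\cM(k)=(k+1)(k+2)/2$. So the points of $Z\cap\partial\cK_k$ with $\det\cM(k)\neq0$ are Zariski dense in $Z$, and $\cM(k)$ is positive definite near each of them. By \eqref{eq-sandwich}, every neighbourhood of such a point meets both $\cR_k$ and its complement. Hence some nonzero polynomial of the criterion vanishes at the point. As $Z$ is irreducible, one of these finitely many polynomials vanishes on $Z$, and so $D\geq\deg Z$.

By Theorem \ref{thm-qe}, an $(s,D)$--criterion is equivalent to a $(0,D^{O(s+1)})$--criterion. So \eqref{d-param} follows from \eqref{d-lower}. It remains to prove \eqref{d-upper}.\medskip

\noindent\textbf{Claim.} For admissible $V\subseteq\cH_{2m}$ of dimension $N\geq 2$, the cone $\cK_V$ has a quantifier-free description of degree $2^{O(m^2)}$.\medskip

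\noindent\textit{Proof of Claim.}
Let $P$ be the squarefree real polynomial defining $\partial_a\cK_V$, and view $\nabla P(\ell)$ as an element of $V$. Fix a basis $w_1,\ldots,w_N$ of $V^*$ with $w_1\in\operatorname{int}\cK_V$. Let $\Omega$ be the set of $\ell\in V^*$ for which there are $t\in\RR$ and a sign such that
$$f=\pm\nabla P(\ell+tw_1)\quad\text{is nonnegative on }\RR^3\quad\text{and}\quad\ell(f)<0.$$
This definition has four quantified variables. By Theorems \ref{thm-boundary}.\eqref{b-upper} and \ref{thm-qe}, $\Omega$ has a quantifier-free description of degree $2^{O(m^2)}$. Clearly $\Omega\cap\cK_V=\emptyset$.

The real set $\Sigma=\{P=0,\ \nabla P=0\}$ has dimension at most $N-2$. So $\Sigma+\RR w_1$ lies in the zero set of a nonzero polynomial $R$. Suppose that $\ell\notin\cK_V$ and $R(\ell)\neq0$. There is $t>0$ with $\ell+tw_1\in\partial\cK_V$, and this point is not in $\Sigma$. The boundary $\partial\cK_V$ is a topological manifold of dimension $N-1$. By invariance of domain, it coincides near $\ell+tw_1$ with the smooth hypersurface $P=0$. Hence the supporting hyperplane there is the tangent hyperplane. So one of the forms $f=\pm\nabla P(\ell+tw_1)$ is nonnegative and is annihilated by $\ell+tw_1$. Then $\ell(f)=-tw_1(f)<0$, which shows that $\ell\in\Omega$.

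For arbitrary $\ell$ put $\ell(\varepsilon)=\ell+\sum_j\varepsilon_jw_j$, where $0<\varepsilon_N\ll\cdots\ll\varepsilon_1\ll1$. If $\ell\in\cK_V$, then $\ell+\varepsilon_1w_1$ is an interior point, so $\ell(\varepsilon)\notin\Omega$. If $\ell\notin\cK_V$, then $\ell(\varepsilon)\notin\cK_V$ and $R(\ell(\varepsilon))\neq0$, so $\ell(\varepsilon)\in\Omega$. Finally, for any polynomial $Q$, the sign of $Q(\ell(\varepsilon))$ is the sign of the first nonzero coefficient of its expansion in $\varepsilon$, in a fixed lexicographic order. These coefficients are polynomials in $\ell$ of degree at most $\deg Q$. So the description of $\Omega$ gives one of $\cK_V$ without raising the degree.\hfill$\blacksquare$\medskip

Apply the Claim to
$$V=z^2\cH_{2k}\oplus\RR\,(x^2+y^2+z^2)^{k+1}\subseteq\cH_{2k+2},$$
and write the elements of $V^*$ as pairs $(\beta,c)$. The evaluation at a real point with $z=0$ has $\beta=0$. The evaluation at a real point with $z\neq0$ has as $\beta$ the moment sequence of a positive point mass in $\RR^2$, and every such mass occurs. Thus $\beta\in\cR_k$ if and only if $(\beta,c)\in\cK_V$ for some $c\in\RR$. Eliminating $c$ by Theorem \ref{thm-qe} proves \eqref{d-upper}.
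\end{proof}

\begin{remark}\label{rem-flat}
A sequence $\beta\in\cR_k$ has an atomic rm whose point evaluations are independent in degree $2k$. Together with the flat extension theorem \cite{CF96}, this shows that $\beta\in\cR_k$ if and only if $\beta$ extends to degree $4k+2$ with $\cM(2k+1)$ psd and $\Rank\cM(2k+1)=\Rank\cM(2k)$. Written in terms of minors, this is an $(O(k^2),O(k^2))$--criterion. By Theorem \ref{thm-degree}.\eqref{d-param}, no criterion of polynomial degree reduces the number of unknowns by more than a factor $O(\log k)$.
\end{remark}

\begin{example}
For sequences of degree $16$ the moment matrix has size $45$. Here $k=e=8$, so every solution by sign conditions on the moments contains a polynomial of degree at least $2^{42}-1$.
\end{example}

\section{Second-order cone systems - reduction to a normal form}\label{sec-reduction}

A \textbf{second-order cone system} is a finite list of constraints $\|A_ix+b_i\|\leq c_i^Tx+d_i$ on $x\in\RR^n$, with rational data given in binary. In this section we bring such systems into a form that can be realized on lines. Let
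$$\Pi=\{(|\xi|,|\zeta|,|\xi+\zeta|,|\xi-\zeta|)\colon\xi,\zeta\in\CC\}\subseteq\RR_+^4$$
be the closed cone of sides and diagonals of parallelograms. A vector $p\in\RR_+^4$ lies in $\Pi$ if and only if its squares $y_i=p_i^2$ satisfy
\begin{equation}\label{eq-Pi}
y_3+y_4=2y_1+2y_2,\qquad(y_3-y_1-y_2)^2\leq4y_1y_2.
\end{equation}
A \textbf{parallelogram system} $S$ consists of nonnegative variables $r=(r_1,\ldots,r_n)$ and a list of quadruples of these variables. Repetitions are allowed, and every variable must occur. We write $r^{(c)}\in\RR_+^4$ for the $c$--th quadruple. The \textbf{defect} of $r$ is
$$E_S(r)=\sum_c\dist(r^{(c)},\Pi)^2,$$
and $r$ is a \textbf{solution} if $E_S(r)=0$.

\begin{proposition}\label{prop-normal}
From a second-order cone system one can compute in polynomial time a parallelogram system $S$ such that:
\begin{enumerate}
\item\label{n-feas} If the cone system is feasible, then $\inf\{E_S(r)\colon r_1=1\}=0$.
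\item\label{n-infeas} If it is infeasible, then $E_S(r)>r_1^2/64$ for every nonzero $r\in\RR_+^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We proceed in three steps. Two of them use repeated squaring, a standard device in the complexity of conic programs (see \cite{TV08}).\medskip

\noindent\textbf{Step 1: a homogeneous system.}
Write every real variable as a difference of nonnegative ones. The constraint $\|u\|\leq t$ holds if and only if $t\geq0$ and there are $u_j^\pm,w_j,w_j'\geq0$ with
$$u_j=u_j^+-u_j^-,\qquad w_j=u_j^++u_j^-,\qquad w_j^2\leq w_j't,\qquad\sum_jw_j'=t.$$
So we may assume that all variables $y_i$ are nonnegative, and that all constraints are integer linear equations or have the form $y_a^2\leq y_by_c$.

Homogenize the equations with a variable $y_0\geq0$, and put $u=y_0+\sum_{i\geq1}y_i$. The original system is feasible if and only if the homogeneous one has a solution with $y_0>0$. Apply Theorem \ref{thm-gap} to $-y_0$ on the slice $u=1$. It gives a number $M$ such that, in the feasible case, there is a solution with $y_0\geq2^{-2^M}u>0$. Add $u$ and further nonnegative variables $u_0,\ldots,u_M,u'$, subject to
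$$2u_0=u,\qquad u_j^2\leq u_{j+1}u\quad(0\leq j<M),\qquad u_M+u'=y_0.$$
These constraints can be satisfied exactly when $y_0\geq2^{-2^M}u$, and they force all variables to vanish when $y_0=0$. So the enlarged system has a solution with $y_0=1$ in the feasible case, and only the zero solution otherwise.\medskip

\noindent\textbf{Step 2: parallelograms.}
Put $r_i=\sqrt{y_i}$ for every variable. By \eqref{eq-Pi}, the quadruple $(r_a,r_b,r_c,r_c)$ lies in $\Pi$ if and only if $y_c=y_a+y_b$. A variable $o$ with $o=o+o$ is zero, and $y_a=y_b+o$ expresses equality. Using binary expansions, we can therefore express every integer linear equation by polynomially many quadruples. To express $y_a^2\leq y_by_c$, build $y_d=y_b+y_c+2y_a$ by additions and impose $(r_b,r_c,r_d,r_{d'})\in\Pi$ with a new variable $r_{d'}$. All new variables $y_i$ are linear functions of the old ones.

We obtain a parallelogram system $S'$, with a variable $r_0$, which has a solution with $r_0=1$ in the feasible case and only the zero solution otherwise. The minimum of $E_{S'}$ on $\|r\|=1$ equals the minimum of $\sum_c\|r^{(c)}-p^{(c)}\|^2$ subject to $r\geq0$, $\|r\|^2=1$, $p^{(c)}\in\Pi$ and $\|p^{(c)}\|^2\leq4$. By \eqref{eq-Pi} and Theorem \ref{thm-gap}, we can compute a polynomially bounded $m$ such that, in the infeasible case,
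\begin{equation}\label{eq-gap}
E_{S'}(r)\geq2^{-2^m}\|r\|^2\qquad\text{for all }r\geq0.
\end{equation}

\noindent\textbf{Step 3: amplifying the gap.}
Add variables $s_1,\ldots,s_m$, put $s_{m+1}=r_0$, and add the quadruples $(s_{j+1},s_j,s_{j+1},s_{j+1})$ for $j=1,\ldots,m$. Let $S$ be the resulting system. The variable $s_1$ will be the variable $r_1$ of the statement.

For $a,b\geq0$ let $d(a,b)$ be the distance from $q=(b,a,b,b)$ to $\Pi$. We claim that
\begin{equation}\label{eq-d}
a^2\leq4\max\{a,b\}\,d(a,b),\qquad\text{and}\qquad d(a,b)^2\leq\frac{a^4}{2b^2}\quad\text{if }b>0.
\end{equation}
The second inequality follows by comparing $q$ with $(b,a,\sqrt{a^2+b^2},\sqrt{a^2+b^2})\in\Pi$. For the first, let $p\in\Pi$ be nearest to $q$. Then $\|p\|\leq\|q\|\leq2\max\{a,b\}$, because $\Pi$ is a cone. The form $2p_1^2+2p_2^2-p_3^2-p_4^2$ vanishes at $p$ and takes the value $2a^2$ at $q$. Hence $2a^2\leq2\|q-p\|\,\|q+p\|\leq8\max\{a,b\}\,d(a,b)$.

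In the feasible case take a solution of $S'$ with $r_0=1$. Put $s_j=\theta^{e_j}$, where $\theta>0$ and $e_j=3^m-3^{j-1}$, so that $s_{m+1}=1$. We have $2e_j-e_{j+1}-e_1=3^{j-1}+1>0$. By \eqref{eq-d}, $E_S/s_1^2\to0$ as $\theta\to0$. Since $E_S$ is homogeneous of degree two, this proves \eqref{n-feas}.

In the infeasible case suppose that $E_S\leq s_1^2/64$ at some point. If $s_1=0$, then $E_S=0$, and all variables vanish by \eqref{eq-gap} and \eqref{eq-d}. Otherwise scale to $s_1=1$. Then $d(s_j,s_{j+1})\leq1/8$, so \eqref{eq-d} gives $2s_j^2\leq\max\{s_j,s_{j+1}\}$. By induction, $s_j\geq1$ and $s_{j+1}\geq2s_j^2$ for all $j$. Thus $2r_0\geq2^{2^m}$, and \eqref{eq-gap} yields $E_S\geq2^{2^m}/4$. This contradiction proves \eqref{n-infeas}.
\end{proof}

\section{Hardness of the TMP on unions of lines}\label{sec-lines}

For $a\in\ZZ$ consider the line
$$X_a=\{(a+t,at)\colon t\in\RR\},$$
which is the zero set of $\lambda_a=y-ax+a^2$. For $a\neq b$ the lines $X_a$ and $X_b$ meet in the \textbf{node} $(a+b,ab)$. It has the parameter $t=b$ on $X_a$ and $t=a$ on $X_b$. For a polynomial $F(x,y)$ we write $F_a(t)=F(a+t,at)$. In this section we view $\beta$ as a functional on the polynomials of degree at most $2k$.

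\begin{lemma}\label{lem-glue}
Let $J$ be a set of $k$ integers. Let $f_a\in\RR[t]$, $a\in J$, have degree at most $2k$ and satisfy $f_a(b)=f_b(a)$ for all distinct $a,b\in J$. Then there is $F\in\RR[x,y]$ of degree at most $2k$ with $F_a=f_a$ for all $a\in J$.
\end{lemma}

\begin{proof}
Suppose that $F$ is correct on the lines indexed by $J'\subsetneq J$, and let $a\in J\setminus J'$. Then $f_a-F_a$ vanishes on $J'$. So it equals $h(t)\prod_{b\in J'}(a-b)(t-b)$ with $\deg h\leq2k-|J'|$. Since $(\lambda_b)_a=(a-b)(t-b)$, the polynomial $F+h(x-a)\prod_{b\in J'}\lambda_b$ is correct on $J'\cup\{a\}$.
\end{proof}

\begin{theorem}\label{thm-hard}
From a second-order cone system one can compute in polynomial time an integer $k$ and a rational bivariate sequence $\beta$ of degree $2k$ such that:
\begin{enumerate}
\item\label{h-infeas} If the system is infeasible, then $\beta$ has a rm supported on a union of $k$ lines.
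\item\label{h-feas} If the system is feasible, then $\beta\notin\cK_k$. In particular, $\beta$ has no rm.
\end{enumerate}
\end{theorem}

\begin{remark}
The idea is to put on each line $k$ or $k-1$ atoms, at the roots of a polynomial $q_a$. A nonnegative polynomial that vanishes at these atoms restricts to $|q_a\gamma_a|^2$, with $\gamma_a$ constant or linear. A constant stores a variable, and a linear polynomial stores a parallelogram. The nodes connect them, and the nodes we do not want are switched off by making them atoms. The integral of a nonnegative polynomial is then comparable to the defect (Claims 1 and 2). One small negative atom completes the construction.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-hard}]
Let $S$ be the system of Proposition \ref{prop-normal}. Let $\nu$ be its number of quadruples, and put $k=5\nu$. To the $c$--th quadruple we assign the \textbf{constraint line} with index $10c+1$, and four \textbf{variable lines} with indices
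\begin{equation}\label{eq-ports}
10c+3,\qquad10c,\qquad10c+6,\qquad10c+2.
\end{equation}
These carry the four entries of the quadruple, in this order. Let $J$ be the set of all $k$ indices and $X=\bigcup_{a\in J}X_a$. A node is \textbf{active} if it joins a constraint line to one of its four variable lines, or joins two variable lines that carry the same variable. We then also call $b$ active for $a$, where $a,b$ are the indices of the two lines.

For each $a\in J$ we prescribe values on a set $T_a$ as follows:
\begin{itemize}
\item For a variable line, $T_a=J$. The value is $1$ at every active $b$, and $0$ elsewhere.
\item For a constraint line, $T_a=J\setminus\{a\}$. The values at the indices \eqref{eq-ports} are $\frac13,\frac16,\frac16,\frac12$, in this order, and the value is $0$ elsewhere.
\end{itemize}
Let $I_a$ be the interpolating polynomial of degree less than $n_a:=|T_a|$, and put
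$$q_a=I_a+\Lambda_a\prod_{b\in T_a}(t-b).$$
Here $\Lambda_a$ is a positive integer so large that the second summand has the larger absolute value at all points $b\pm\frac12$, $b\in T_a$. Then $q_a$ takes the prescribed values and changes sign on each interval $(b-\frac12,b+\frac12)$. So it has $n_a=\deg q_a$ simple real roots.

On the $c$--th constraint line, write a complex polynomial of degree at most one as $\gamma=\xi u+\zeta(2u-6)$, where $u=t-10c$. The values of $|q_a\gamma|$ at the indices \eqref{eq-ports} are then
\begin{equation}\label{eq-values}
|\xi|,\qquad|\zeta|,\qquad|\xi+\zeta|,\qquad|\xi-\zeta|.
\end{equation}

Define
$$\ell_a(f)=\sum_{q_a(t)=0}f(t),\qquad\ell_*(F)=\sum_{a\in J}\ell_a(F_a).$$
The Hankel matrix $H_a=(\ell_a(t^{i+j}))_{0\leq i,j<n_a}$ is positive definite. Let $\kappa$ be the largest of the numbers $v_b^TH_a^{-1}v_b$, where $a\in J$, $b$ is active for $a$, and $v_b=(1,b,\ldots,b^{n_a-1})^T$. By the Cauchy--Schwarz inequality,
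\begin{equation}\label{eq-kappa}
|\rho(b)|^2\leq\kappa\,\ell_a(|\rho|^2)\qquad\text{if }\rho\in\CC[t],\ \deg\rho<n_a,\text{ and }b\text{ is active for }a.
\end{equation}
Fix a variable line that carries $r_1$, and let $p_*$ be its node with its constraint line. We define $\beta$ by
$$\beta(F)=\ell_*(F)-\frac{F(p_*)}{6400\,\nu\kappa}.$$
The numbers $\ell_a(t^i)$ are rational and are given by Newton's identities. All of the above is rational linear algebra of polynomial size, so $\beta$ is computable in polynomial time.

Below, $F$ always denotes a real polynomial of degree at most $2k$.\medskip

\noindent\textbf{Claim 1.} If $F\geq0$ on $X$, then there is $r\geq0$ with $r_1^2=F(p_*)$ and $E_S(r)\leq100\nu\kappa\,\ell_*(F)$. If moreover $r=0$ and $\ell_*(F)=0$, then $F=0$ on $X$.\medskip

\noindent\textit{Proof of Claim 1.}
Write $F_a=|h_a|^2$ on $\RR$, with $h_a\in\CC[t]$ of degree at most $k$. Divide with remainder: $h_a=q_a\gamma_a+\rho_a$, where $\deg\rho_a<n_a$. Then $\gamma_a$ is constant on variable lines and has degree at most one on constraint lines. We have $\ell_a(|\rho_a|^2)=\ell_a(F_a)\leq\ell_*(F)$. Put $\sigma=\sqrt{\kappa\,\ell_*(F)}$. By \eqref{eq-kappa},
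\begin{equation}\label{eq-close}
\Big|\sqrt{F(a+b,ab)}-|q_a(b)\gamma_a(b)|\Big|\leq\sigma\qquad\text{if }b\text{ is active for }a.
\end{equation}
For a variable line $X_a$, let $z_a$ be the value of $\sqrt F$ at its node with its constraint line. By \eqref{eq-close}, $\big|z_a-|\gamma_a|\big|\leq\sigma$. If $X_a$ and $X_b$ carry the same variable, then \eqref{eq-close} at their common node gives $\big||\gamma_a|-|\gamma_b|\big|\leq2\sigma$, and hence $|z_a-z_b|\leq4\sigma$.

Assign to each variable the value $z_a$ of one line that carries it, using the line through $p_*$ for $r_1$. By \eqref{eq-close} on the constraint lines, each entry of each quadruple is within $5\sigma$ of the corresponding entry of the point \eqref{eq-values} of $\Pi$. Thus $E_S(r)\leq4\nu(5\sigma)^2$, as required.

If $r=0$ and $\ell_*(F)=0$, then $\sigma=0$, and all $\rho_a$ and all $z_a$ vanish. By \eqref{eq-close} and \eqref{eq-values}, so do all $\gamma_a$.\hfill$\blacksquare$\medskip

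\noindent\textbf{Claim 2.} There is a constant $c_*$ with the following property. For every $r\geq0$ there is $F\geq0$ on $X$ with $F(p_*)=r_1^2$ and $\ell_*(F)\leq c_*E_S(r)$.\medskip

\noindent\textit{Proof of Claim 2.}
On a variable line carrying $r_i$, put $h_a=r_iq_a$. Then $\ell_a(|h_a|^2)=0$.

On the $c$--th constraint line, choose $\gamma_a$ so that \eqref{eq-values} is a point of $\Pi$ nearest to $r^{(c)}$, and put $h_a=q_a\gamma_a+\rho_a$. Here $\rho_a$ has degree less than $n_a$ and is defined by interpolation on $T_a$. It vanishes at the inactive indices. At each of the four active indices, its value is a complex number of least modulus that makes $|h_a|$ equal to the corresponding entry of $r^{(c)}$. These four values form a vector of norm $\dist(r^{(c)},\Pi)$, and $\rho_a$ depends linearly on them. So $\ell_a(|h_a|^2)=\ell_a(|\rho_a|^2)\leq c_*\dist(r^{(c)},\Pi)^2$, with $c_*$ independent of $r$.

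At an inactive node, both of the polynomials $|h_a|^2$ that meet there vanish. At an active node, both equal the square of the same variable. Lemma \ref{lem-glue} now gives $F$.\hfill$\blacksquare$\medskip

Suppose that the cone system is infeasible. Let $F\geq0$ on $X$ with $F|_X\neq0$, and take $r$ from Claim 1. If $r\neq0$, then by Proposition \ref{prop-normal}.\eqref{n-infeas},
$$\beta(F)\geq\frac{E_S(r)-r_1^2/64}{100\nu\kappa}>0.$$
If $r=0$, then $\beta(F)=\ell_*(F)>0$ by the last part of Claim 1. Now $\beta$ is a functional on the space of restrictions to $X$, and we have shown that it is positive on all nonzero nonnegative elements of that space. So it lies in the interior of the closure of the convex cone generated by the evaluations at points of $X$, and hence in that cone itself. This proves \eqref{h-infeas}.

Suppose that the cone system is feasible. By Proposition \ref{prop-normal}.\eqref{n-feas} and Claim 2, there is $F\geq0$ on $X$ with $\beta(F)<0$. Let $p$ be the homogenization of $\prod_{a\in J}\lambda_a$. It has degree $k$, and $\beta$ vanishes on its multiples. By continuity, the homogenization of $F$ in degree $2k$ is nonnegative on the real zeros of $p$. So $\beta\notin\cK_k$ by Lemma \ref{lem-support}, which proves \eqref{h-feas}.
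\end{proof}

The problem \textbf{PosSLP} \cite{ABKM09} asks whether an integer, computed from $1$ by a given circuit with the operations $+,-,\times$, is positive. It is not known to lie in NP.

\begin{corollary}\label{cor-posslp}
Deciding whether a rational bivariate sequence has a rm is PosSLP--hard under polynomial time many-one reductions. The same holds for membership in $\cK_k$, that is, for deciding whether a ternary form of degree $2k$ is a sum of $2k$--th powers of real linear forms.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-hard} it suffices to reduce PosSLP to the infeasibility of second-order cone systems. We follow the argument of Tarasov and Vyalyi \cite{TV08}. Use the identities
$$uv=\tfrac12\big((u+v)^2-u^2-v^2\big),\qquad(u-v)^2=2u^2+2v^2-(u+v)^2.$$
With them the given integer can be written as $n_+-n_-$, where $n_+$ and $n_-$ are computed from $0$ and $1$ by circuits of linear size that only add, halve and square.

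Assign a variable to each gate of such a circuit, and replace the gates by the constraints $x\geq0$, $x\geq1$, $x\geq x'+x''$, $x\geq x'/2$ and $x\geq(x')^2$, respectively. The minimum of the output variable is the value of the circuit. This second-order cone program is strictly feasible, so its conic dual attains the same value. Therefore $n_+\leq n_-$ if and only if there are a primal feasible point for $n_+$ and a dual feasible point for $n_-$ such that the primal objective is at most the dual objective. This condition is a second-order cone system.
\end{proof}

\begin{example}
Let $a_1,\ldots,a_n,b$ be positive integers. The constraints $x_i^2\leq a_i$ and $\sum_ix_i\geq b$ can be written as a second-order cone system. Theorem \ref{thm-hard} turns it into a rational bivariate sequence of polynomial size, which has a rm if and only if $\sqrt{a_1}+\cdots+\sqrt{a_n}<b$.
\end{example}

\begin{thebibliography}{BHORS12}

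\bibitem[ABKM09]{ABKM09} E.\ Allender, P.\ B\"urgisser, J.\ Kjeldgaard-Pedersen, P.B.\ Miltersen, \textit{On the complexity of numerical analysis}, SIAM J.\ Comput.\ \textbf{38} (2009), 1987--2006.

\bibitem[BBS24]{BBS24} L.\ Baldi, G.\ Blekherman, R.\ Sinn, \textit{Nonnegative polynomials and moment problems on algebraic curves}, arXiv:2407.06017.

\bibitem[BPR06]{BPR06} S.\ Basu, R.\ Pollack, M.-F.\ Roy, \textit{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem[Bea86]{Bea86} A.\ Beauville, \textit{Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, Lecture Notes in Math.\ \textbf{1194}, Springer, 1986, 8--18.

\bibitem[BHORS12]{BHORS12} G.\ Blekherman, J.\ Hauenstein, J.C.\ Ottem, K.\ Ranestad, B.\ Sturmfels, \textit{Algebraic boundaries of Hilbert's SOS cones}, Compos.\ Math.\ \textbf{148} (2012), 1717--1735.

\bibitem[CEIZ26]{CEIZ26} R.\ Curto, F.\ El Kouraimi, K.\ Idrissi, E.H.\ Zerouali, \textit{Solution of the bivariate truncated moment problem for quasi-flat data}, arXiv:2612.23567.

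\bibitem[CF96]{CF96} R.\ Curto, L.\ Fialkow, \textit{Solution of the truncated complex moment problem for flat data}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{119} (1996).

\bibitem[CF02]{CF02} R.\ Curto, L.\ Fialkow, \textit{Solution of the singular quartic moment problem}, J.\ Operator Theory \textbf{48} (2002), 315--354.

\bibitem[CF04]{CF04} R.\ Curto, L.\ Fialkow, \textit{Solution of the truncated parabolic moment problem}, Integral Equations Operator Theory \textbf{50} (2004), 169--196.

\bibitem[CF05]{CF05} R.\ Curto, L.\ Fialkow, \textit{Solution of the truncated hyperbolic moment problem}, Integral Equations Operator Theory \textbf{52} (2005), 181--218.

\bibitem[CF13]{CF13} R.\ Curto, L.\ Fialkow, \textit{Recursively determined representing measures for bivariate truncated moment sequences}, J.\ Operator Theory \textbf{70} (2013), 401--436.

\bibitem[CFM08]{CFM08} R.\ Curto, L.\ Fialkow, H.M.\ M\"oller, \textit{The extremal truncated moment problem}, Integral Equations Operator Theory \textbf{60} (2008), 177--200.

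\bibitem[DG14]{DG14} P.J.C.\ Dickinson, L.\ Gijben, \textit{On the computational complexity of membership problems for the completely positive cone and its dual}, Comput.\ Optim.\ Appl.\ \textbf{57} (2014), 403--415.

\bibitem[Fia11]{Fia11} L.\ Fialkow, \textit{Solution of the truncated moment problem with variety $y=x^3$}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{363} (2011), 3133--3165.

\bibitem[Fia15]{Fia15} L.\ Fialkow, \textit{The truncated moment problem on parallel lines}, Theta Foundation International Book Series of Mathematical Texts \textbf{20} (2015), 99--116.

\bibitem[FN10]{FN10} L.\ Fialkow, J.\ Nie, \textit{Positivity of Riesz functionals and solutions of quadratic and quartic moment problems}, J.\ Funct.\ Anal.\ \textbf{258} (2010), 328--356.

\bibitem[Hei83]{Hei83} J.\ Heintz, \textit{Definability and fast quantifier elimination in algebraically closed fields}, Theoret.\ Comput.\ Sci.\ \textbf{24} (1983), 239--277.

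\bibitem[JPT13]{JPT13} G.\ Jeronimo, D.\ Perrucci, E.\ Tsigaridas, \textit{On the minimum of a polynomial function on a basic closed semialgebraic set and applications}, SIAM J.\ Optim.\ \textbf{23} (2013), 241--255; arXiv:1112.0544.

\bibitem[KZ25]{KZ25} M.\ Kummer, A.\ Zalar, \textit{Positive polynomials and the truncated moment problem on plane cubics}, arXiv:2508.13850v1.

\bibitem[SSS11]{SSS11} R.\ Sanyal, F.\ Sottile, B.\ Sturmfels, \textit{Orbitopes}, Mathematika \textbf{57} (2011), 275--314.

\bibitem[Sch18]{Sch18} C.\ Scheiderer, \textit{Spectrahedral shadows}, SIAM J.\ Appl.\ Algebra Geom.\ \textbf{2} (2018), 26--44.

\bibitem[Sch17]{Sch17} K.\ Schm\"udgen, \textit{The Moment Problem}, Graduate Texts in Mathematics 277, Springer, 2017.

\bibitem[Sin15]{Sin15} R.\ Sinn, \textit{Algebraic boundaries of convex semi-algebraic sets}, Res.\ Math.\ Sci.\ \textbf{2} (2015), Art.\ 3.

\bibitem[TV08]{TV08} S.P.\ Tarasov, M.N.\ Vyalyi, \textit{Semidefinite programming and arithmetic circuit evaluation}, Discrete Appl.\ Math.\ \textbf{156} (2008), 2070--2078.

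\bibitem[YZ24]{YZ24} S.\ Yoo, A.\ Zalar, \textit{The truncated moment problem on reducible cubic curves I: Parabolic and Circular type relations}, arXiv:2403.01408.

\bibitem[Zal22]{Zal22} A.\ Zalar, \textit{The truncated moment problem on the union of parallel lines}, Linear Algebra Appl.\ \textbf{649} (2022), 186--239.

\end{thebibliography}
\end{document}
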